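# A short proof of the lattice approximation theorem for stochastic heat equations with colored noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foondun, Joseph and Li gave a rate at which systems of interacting SDEs converge to the fractional stochastic heat equation with Riesz noise. We prove their theorem, under weaker hypotheses, from one Fourier series estimate and one Gronwall argument. In one borderline case the rate as originally stated is false: a factor $\sqrt{\log(1/\varepsilon)}$ is missing. We prove the stated rate in every other case and the corrected rate in that case, and we give a matching lower bound.

## 1. Introduction

### 1.1 Setting

Fix $d\ge1$, $0<\alpha\le2$, $\nu>0$ and $0<\beta<\min(\alpha,d)$, and put $\eta=(\alpha-\beta)/2$. Let $\sigma:\mathbb R\to\mathbb R$ be Lipschitz and let $u_0$ be bounded and measurable. Let $F$ be a centered Gaussian noise, white in time, with spatial covariance $|x-y|^{-\beta}$. Let $p_t$ be the probability density with Fourier transform $e^{-\nu t|\xi|^\alpha}$. The equation $\partial_tu=-\nu(-\Delta)^{\alpha/2}u+\sigma(u)\dot F$ is understood in the mild sense:

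$$
u_t(x)=\int p_t(y-x)u_0(y)\,dy+\int_0^t\!\!\int p_{t-s}(y-x)\,\sigma(u_s(y))\,F(ds\,dy). \tag{1}
$$

Let $X$ be a rate-one random walk on $\mathbb Z^d$, started at $0$, with jump law $\mu$. Write

$$
P_t(k)=\mathbb P(X_t=k),\qquad \psi(z)=1-\sum_k\mu(k)e^{ik\cdot z},\qquad \mathcal D(z)=\nu|z|^\alpha-\psi(z).
$$

Thus $\mathbb Ee^{iz\cdot X_t}=e^{-t\psi(z)}$. Put $N=\lfloor d/2\rfloor+1$.

**Assumption (A).** On $\mathbb R^d\setminus2\pi\mathbb Z^d$, the function $\psi$ is $C^N$ and has no zeros. For some $0<a\le1$,

$$
\partial_j^n\mathcal D(z)=O(|z|^{\alpha+a-n})\quad\text{as }z\to0,\qquad 0\le n\le N,\quad 1\le j\le d.
$$

The *cell* of $v\in\varepsilon\mathbb Z^d$ is $v+[-\varepsilon/2,\varepsilon/2)^d$. We write $\bar y$ for the lattice point whose cell contains $y$. The approximating system is

$$
dU_t(v)=\mathscr L^{(\varepsilon)}U_t(v)\,dt+\varepsilon^{-d}\sigma(U_t(v))\,dB_t(v),\qquad v\in\varepsilon\mathbb Z^d .
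$$

Here $\mathscr L^{(\varepsilon)}$ generates $\varepsilon X_{t/\varepsilon^\alpha}$, $B_t(v)=F([0,t]\times\text{cell of }v)$, and $U_0(v)$ is the average of $u_0$ over the cell of $v$. In terms of the piecewise constant probability density

$$
q_t(y)=\varepsilon^{-d}P_{t/\varepsilon^\alpha}(\bar y/\varepsilon),
$$

the mild form of the system reads

$$
U_t(v)=\int q_t(y-v)u_0(y)\,dy+\int_0^t\!\!\int q_{t-s}(y-v)\,\sigma(U_s(\bar y))\,F(ds\,dy). \tag{2}
$$

Write $\|\cdot\|_m$ for the $L^m(\Omega)$ norm. By the standard Picard iteration [W, D], equations (1) and (2) have unique predictable solutions whose moments are bounded uniformly in space and in $t\le T$. For $U$ we need this only for each fixed $\varepsilon$. (Estimates (8) and (9) below also supply the contraction for this iteration.)

### 1.2 Known results

The best previous result in this setting is the main theorem of Foondun, Joseph and Li [FJL, Theorem 1.3]. We follow the statement and numbering of the arXiv version. Their Assumptions 1.1 and 1.2 are (A) with $a<1$ and with $d+3$ in place of $N$. For bounded $u_0\ge0$ and every $0<\rho\le\min(a,\eta)$, the theorem asserts that

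$$
\mathbb E\big|U_t(\varepsilon\lfloor x/\varepsilon\rfloor)-u_t(x)\big|^m\le C\Big[\big(\varepsilon/t^{1/\alpha}\big)^{am}+\varepsilon^{\rho m}\Big],\qquad x\in\mathbb R^d,\quad \varepsilon^\alpha\le t\le T. \tag{3}
$$

Their proof extends that of Joseph, Khoshnevisan and Mueller [JKM], who treated $d=1$, space-time white noise and $u_0\equiv1$. It uses:

- a uniform local limit theorem;
- a second, non-uniform local limit theorem, proved by oscillatory integrals with two cutoffs;
- two-sided bounds and gradient bounds for $p_t$;
- the Hölder regularity of $u$;
- a chain of five approximations through four intermediate random fields;
- a separate argument for nonconstant $u_0$.

I know of no simpler proof of (3). Chen and Kim [CK] obtain comparison principles for $\alpha=2$ from a different approximation, in which the noise, the data and the Laplacian are first regularized. Joseph and Ovhal [JO] use a lattice approximation for $d=1$, $\alpha=2$, again through successive approximations. Millet and Morien [MM] and Bréhier et al. [BCQU] analyze numerical schemes with Riesz noise for the ordinary Laplacian on a cube.

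### 1.3 What is new

Call $(v,x)\in\varepsilon\mathbb Z^d\times\mathbb R^d$ a *close pair* if $\max_j|v_j-x_j|\le\varepsilon$. Both $(\varepsilon\lfloor x/\varepsilon\rfloor,x)$ and $(\bar x,x)$ are close pairs. Put

$$
\delta(t)=\min\big(1,\varepsilon/t^{1/\alpha}\big)^a,\qquad
R(\varepsilon)=\begin{cases}\varepsilon^{\min(a,\eta)},&a\ne\eta,\\[2pt] \varepsilon^{a}\sqrt{\log(2+1/\varepsilon)},&a=\eta.\end{cases}
$$

**Theorem 1.** *Assume (A), and let $m\ge2$ and $T>0$. There is a constant $C$ such that*

$$
\|U_t(v)-u_t(x)\|_m\le C\big(\delta(t)+R(\varepsilon)\big)
$$

*for all $0<\varepsilon\le T^{1/\alpha}$, all $0<t\le T$ and all close pairs $(v,x)$.*

Theorem 1 gives (3) for every $0<\rho\le\min(a,\eta)$, except when $\rho=a=\eta$. Moments of order $m<2$ follow from Jensen's inequality. The exception cannot be removed.

**Proposition 2.** *Let $d=\alpha=1$, $\sigma\equiv1$, $u_0\equiv1$ and $a,\beta\in(0,1)$. There is a walk that satisfies (A) for some $\nu>0$, with derivatives of every order, and for which*

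$$
\|U_1(0)-u_1(0)\|_2\ge cR(\varepsilon)
$$

*for some $c>0$ and all small $\varepsilon$. In particular, (3) is false in general when $\rho=a=\eta$.*

The applications in [FJL] need only $\rho<\min(a,\eta)$, so this correction does not affect them.

The main contribution is the proof, which rests on three observations.

1. The Riesz energy of a function is controlled by its $L^1$ and $L^\infty$ norms. So no pointwise tail estimate in the local limit theorem is needed.
2. Rounding to the lattice only adds a linear term to the Fourier symbol. So one estimate covers both the rounding error and the local limit error.
3. If the error is measured over all close pairs, the Gronwall inequality closes directly. So neither regularity of $u$ nor intermediate fields are needed.

Two ingredients are classical. Writing a lattice scheme with a piecewise constant kernel and comparing mild forms is the approach of Gyöngy [G]; see also [MM]. Bounding the $\ell^1$ norm of Fourier coefficients through a weighted Hölder inequality is the Bernstein and Carlson–Beurling argument, applied to difference schemes in [BTW].

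Beyond elementary facts, the proof of Theorem 1 uses two inequalities.

- **Hausdorff–Young.** Let $Q=[-\pi,\pi]^d$, $1<r\le2$ and $1/r+1/r'=1$. The Fourier coefficients $f(k)=(2\pi)^{-d}\int_Qe^{-ik\cdot z}G(z)\,dz$ satisfy $\|f\|_{\ell^{r'}}\le\|G\|_{L^r(Q)}$.
- **Burkholder.** For $m\ge2$, a continuous martingale $Y$ with $Y_0=0$ satisfies $\|Y_t\|_m^2\le C_m\|\langle Y\rangle_t\|_{m/2}$.

Below, $C$ and $c$ are positive constants that may change from line to line. They depend only on $d,\alpha,\beta,\nu,a,\mu,\sigma,\sup|u_0|,m$ and $T$.

## 2. The Fourier estimate

**Lemma 3.** *Assume (A). For $L\ge1$ and $w\in[-2,2]^d$, the sequence $f(k)=P_{L^\alpha}(k)-p_{L^\alpha}(k+w)$, $k\in\mathbb Z^d$, satisfies*

$$
\|f\|_{\ell^1}+L^d\|f\|_{\ell^\infty}\le CL^{-a}.
$$

**Proof.** By compactness, the bounds on $\mathcal D$ in (A) hold on all of $Q\setminus\{0\}$. Also $\operatorname{Re}\psi(z)\ge c|z|^\alpha$ on $Q$. Near $0$ this follows from the bound on $\mathcal D$. Away from $0$ it follows by compactness, because $|1-\psi|\le1$ and $\psi\ne0$ force $\operatorname{Re}\psi>0$.

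For $0\le\theta\le1$ put

$$
H_0(z)=\nu|Lz|^\alpha+iw\cdot z,\qquad H_1(z)=L^\alpha\psi(z),\qquad H_\theta=(1-\theta)H_0+\theta H_1 .
$$

Apply Fourier inversion to both terms of $f$, and cut the integral for $p$ into translates of $Q$. This shows that the $f(k)$ are the Fourier coefficients of the continuous periodic function

$$
G(z)=e^{-H_1(z)}-\sum_{l\in\mathbb Z^d}e^{-H_0(z+2\pi l)} .
$$

*Step 1: derivatives of $G$.* We claim that

$$
|\partial_j^nG(z)|\le C|z|^{a-n}e^{-c|Lz|^\alpha}+Ce^{-cL^\alpha},\qquad z\in Q\setminus\{0\},\quad0\le n\le N. \tag{4}
$$

Recall that $\partial_j^ne^{-H}$ is $e^{-H}$ times a linear combination of products of derivatives of $H$ whose orders add up to $n$.

Write $\omega=|Lz|^\alpha$. We have $H_0-H_1=L^\alpha\mathcal D+iw\cdot z$, and $|z|\le C|z|^a$ on $Q$. Hence, for $0\le n\le N$,

$$
|\partial_j^n(H_0-H_1)|\le C(1+\omega)|z|^{a-n},\qquad|\partial_j^nH_\theta|\le C(1+\omega)|z|^{-n},\qquad\operatorname{Re}H_\theta\ge c\,\omega .
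$$

Now differentiate the identity

$$
e^{-H_1}-e^{-H_0}=(H_0-H_1)\int_0^1e^{-H_\theta}\,d\theta .
$$

By Leibniz's rule, its $n$th derivative is bounded by $C(1+\omega)^{n+1}|z|^{a-n}e^{-c\omega}$. After decreasing $c$, this is the first term of (4).

For $l\neq0$, the point $\zeta=z+2\pi l$ satisfies $|\zeta|\ge\pi|l|$, so $|\partial_j^nH_0(\zeta)|\le C|L\zeta|^\alpha$. Therefore

$$
|\partial_j^ne^{-H_0(\zeta)}|\le C|L\zeta|^{\alpha n}e^{-\nu|L\zeta|^\alpha}\le Ce^{-cL^\alpha|l|^\alpha}.
$$

So the series can be differentiated term by term, and the sum over $l\ne0$ gives the second term of (4).

*Step 2: from $G$ to $f$.* Integrating (4) with $n=0$ gives $\|f\|_{\ell^\infty}\le\|G\|_{L^1(Q)}\le CL^{-a-d}$.

Since $d/2<N\le d$, we can fix $r\in(1,2]$ with

$$
N-a<d/r<N. \tag{5}
$$

The first inequality makes $|z|^{a-N}$ locally $r$-integrable. So (4) and the substitution $z\mapsto z/L$ give

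$$
\|\partial_j^nG\|_{L^r(Q)}\le CL^{\,n-a-d/r},\qquad0\le n\le N. \tag{6}
$$

By integration by parts in $z_j$, the Fourier coefficients of $\partial_j^NG$ are $(ik_j)^Nf(k)$. The singularity at the origin contributes nothing. Indeed, if $d\ge2$, almost every line in direction $j$ misses $2\pi\mathbb Z^d$. If $d=1$, then $N=1$ and $G$ is continuous with integrable derivative.

Let $W(k)=1+\sum_j|k_j/L|^N$. Hausdorff–Young and (6) give $\|Wf\|_{\ell^{r'}}\le CL^{-a-d/r}$. The second inequality in (5) gives

$$
\sum_kW(k)^{-r}\le C\sum_k(1+|k|/L)^{-Nr}\le CL^d .
$$

By Hölder's inequality, $\|f\|_{\ell^1}\le\|1/W\|_{\ell^r}\|Wf\|_{\ell^{r'}}\le CL^{-a}$. ∎

## 3. Proof of Theorem 1

Put $\gamma=\beta/\alpha<1$. For a function $h$ on $\mathbb R^d$ and $t>0$, define the norm

$$
[h]_t=\|h\|_{L^1}+t^{d/\alpha}\|h\|_{L^\infty}.
$$

By scaling, $[p_t]_t=[p_1]_1<\infty$.

**Step 1: the kernels.** For a close pair $(v,x)$ let $g_t(y)=q_t(y-v)-p_t(y-x)$. We claim that

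$$
[g_t]_t\le C\delta(t)\qquad\text{for all }t>0. \tag{7}
$$

If $t<\varepsilon^\alpha$, then $\delta(t)=1$ and $[q_t]_t\le2$, so (7) holds.

If $t\ge\varepsilon^\alpha$, set $L=t^{1/\alpha}/\varepsilon$ and write $y=v+\varepsilon(k+\zeta)$ with $k\in\mathbb Z^d$ and $\zeta\in[-\frac12,\frac12)^d$. By scaling,

$$
g_t(y)=\varepsilon^{-d}\big(P_{L^\alpha}(k)-p_{L^\alpha}(k+w)\big),\qquad w=\zeta+(v-x)/\varepsilon\in[-2,2]^d .
$$

Since $\int dy=\varepsilon^d\int d\zeta\sum_k$ and $t^{d/\alpha}\varepsilon^{-d}=L^d$, Lemma 3 gives (7). In particular,

$$
[p_t]_t+[q_t]_t\le C\qquad\text{for all }t>0. \tag{8}
$$

**Step 2: stochastic integrals.** Splitting the integral at $|y-y'|=t^{1/\alpha}$ and using $\beta<d$, we get

$$
\int\frac{|h(y')|}{|y-y'|^\beta}\,dy'\le t^{-\beta/\alpha}\|h\|_{L^1}+Ct^{(d-\beta)/\alpha}\|h\|_{L^\infty}\le Ct^{-\gamma}[h]_t .
$$

Let $h_s(y)$ be deterministic, and let $Z$ be predictable with $\|Z_s(y)\|_m\le K(s)$ for all $y$. The inequalities of Burkholder, Minkowski and Cauchy–Schwarz give

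$$
\begin{aligned}
\Big\|\int_0^t\!\!\int h_{t-s}(y)Z_s(y)\,F(ds\,dy)\Big\|_m^2
&\le C\int_0^tK(s)^2\iint\frac{|h_{t-s}(y)h_{t-s}(y')|}{|y-y'|^\beta}\,dy\,dy'\,ds\\
&\le C\int_0^t(t-s)^{-\gamma}\,[h_{t-s}]_{t-s}^2\,K(s)^2\,ds .
\end{aligned} \tag{9}
$$

**Step 3: Gronwall.** Subtracting (1) from (2) gives

$$
U_t(v)-u_t(x)=\int g_t(y)u_0(y)\,dy+S_t(v,x),
$$

where

$$
\begin{aligned}
S_t(v,x)={}&\int_0^t\!\!\int g_{t-s}(y)\,\sigma(u_s(y))\,F(ds\,dy)\\
&+\int_0^t\!\!\int q_{t-s}(y-v)\big(\sigma(U_s(\bar y))-\sigma(u_s(y))\big)F(ds\,dy).
\end{aligned}
$$

For $\lambda>0$, let $M$ be the supremum of $e^{-\lambda t}\|S_t(v,x)\|_m^2$ over $0<t\le T$ and all close pairs. It is finite because $u$ and $U$ have bounded moments. By (7), every close pair satisfies

$$
\|U_t(v)-u_t(x)\|_m^2\le C\delta(t)^2+2Me^{\lambda t}. \tag{10}
$$

Apply (9) to the two integrals in $S_t$. For the first, use (7) and the moment bound for $u$. For the second, use (8), the Lipschitz property of $\sigma$, and (10) for the close pair $(\bar y,y)$. With $J=\int_0^Ts^{-\gamma}\delta(s)^2\,ds$, the result is

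$$
\|S_t(v,x)\|_m^2\le CJ+C\int_0^t(t-s)^{-\gamma}\delta(s)^2\,ds+CM\int_0^t(t-s)^{-\gamma}e^{\lambda s}\,ds .
$$

The functions $s^{-\gamma}$ and $\delta(s)$ are nonincreasing. So the first integrand can only increase if both $s$ and $t-s$ are replaced by $\min(s,t-s)$, and the first integral is at most $2J$. The second integral is at most $\Gamma(1-\gamma)\lambda^{\gamma-1}e^{\lambda t}$. Hence

$$
M\le CJ+C\lambda^{\gamma-1}M,
$$

with $C$ independent of $\lambda$ and $\varepsilon$. Fix $\lambda$ so that $C\lambda^{\gamma-1}\le\frac12$. Then $M\le2CJ$. Finally,

$$
J=\frac{\varepsilon^{2\eta}}{1-\gamma}+\varepsilon^{2a}\int_{\varepsilon^\alpha}^Ts^{-1+2(\eta-a)/\alpha}\,ds\le CR(\varepsilon)^2. \tag{11}
$$

Substituting into (10) proves the theorem. ∎

## 4. Proof of Proposition 2

This section is not needed for Theorem 1. The integral in (11) also arises in [FJL], in the bound for $\mathcal A_1$ in Lemma 4.5, where its logarithmic growth at $a=\eta$ is omitted. We show that this growth is present in the true error.

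**The walk.** For $0<b<1$, the binomial series gives

$$
|\sin(z/2)|^{2b}=1-\sum_{n\ge1}c_n\cos^{2n}(z/2),\qquad c_n>0,\quad\sum_nc_n=1 .
$$

Since $\cos^2(z/2)=(2+e^{iz}+e^{-iz})/4$, this function has an absolutely convergent Fourier series whose nonconstant coefficients are nonpositive. Define

$$
\psi(z)=A\big(|\sin(z/2)|+|\sin(z/2)|^{1+a}\big),
$$

where $A>0$ is chosen so that $\psi$ has mean $1$ on $[-\pi,\pi]$. The Fourier coefficients of $1-\psi$ are nonnegative, vanish at $k=0$, and sum to $1-\psi(0)=1$. They therefore form a jump law $\mu$.

Take $\nu=A/2$ and write $\phi(z)=\sin(z/2)/(z/2)$. Near $0$,

$$
\mathcal D(z)=A|z/2|\,(1-\phi(z))-A|z/2|^{1+a}\phi(z)^{1+a}.
$$

Here $1-\phi(z)$ is $z^2$ times a smooth function. So (A) holds with derivatives of every order, and

$$
\mathcal D(z)=-A|z/2|^{1+a}+O(|z|^3).
$$

**The lower bound.** Since $\sigma\equiv1$ and $u_0\equiv1$, the error $U_1(0)-u_1(0)$ is the Wiener integral of $q_{1-s}-p_{1-s}$. The Fourier transform of $|y|^{-\beta}$ is a positive multiple of $|\xi|^{\beta-1}$, so

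$$
\|U_1(0)-u_1(0)\|_2^2=c\int_0^1\!\!\int_{\mathbb R}|\hat q_t(\xi)-\hat p_t(\xi)|^2\,|\xi|^{\beta-1}\,d\xi\,dt .
$$

We have $\hat q_t(\xi)=\phi(\varepsilon\xi)e^{-t\psi(\varepsilon\xi)/\varepsilon}$. Put $z=\varepsilon\xi$. Uniformly for $\frac12\le t\xi\le1$, as $z\downarrow0$,

$$
\hat q_t(\xi)-\hat p_t(\xi)=e^{-\nu t\xi}\Big(\phi(z)e^{t\xi\,\mathcal D(z)/z}-1\Big)=-A\,2^{-1-a}\,t\xi\,e^{-\nu t\xi}\,z^a+O(z^{2a}).
$$

So there is $\kappa>0$ such that this has modulus at least $cz^a$ whenever $z\le\kappa$. Restrict the double integral to $1\le\xi\le\kappa/\varepsilon$ and $1/(2\xi)\le t\le1/\xi$. Since $2\eta=1-\beta$, for all small $\varepsilon$ we obtain

$$
\|U_1(0)-u_1(0)\|_2^2\ge c\,\varepsilon^{2a}\int_1^{\kappa/\varepsilon}\xi^{2(a-\eta)-1}\,d\xi\ge cR(\varepsilon)^2 .
$$

For example, take $\beta=\frac12$ and $a=\eta=\frac14$. The mean square error is then at least $c\,\varepsilon^{1/2}\log(1/\varepsilon)$, whereas (3) with $m=2$, $t=1$ and $\rho=\frac14$ would bound it by $C\varepsilon^{1/2}$. ∎

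## References

[BCQU] C.-E. Bréhier, D. Cohen, L. Quer-Sardanyons and J. Ulander, *Analysis of an exponential integrator for stochastic PDEs driven by Riesz noise*, arXiv:2602.17348.

[BTW] P. Brenner, V. Thomée and L. B. Wahlbin, *Besov Spaces and Applications to Difference Methods for Initial Value Problems*, Lecture Notes in Math. 434, Springer, 1975.

[CK] L. Chen and K. Kim, *Stochastic comparisons for stochastic heat equation*, arXiv:1912.05350.

[D] R. C. Dalang, *Extending martingale measure stochastic integral with applications to spatially homogeneous S.P.D.E.'s*, Electron. J. Probab. 4 (1999), no. 6.

[FJL] M. Foondun, M. Joseph and S.-T. Li, *An approximation result for a class of stochastic heat equations with colored noise*, arXiv:1611.06829; Ann. Appl. Probab. 28 (2018), 2855–2895.

[G] I. Gyöngy, *Lattice approximations for stochastic quasi-linear parabolic partial differential equations driven by space-time white noise I*, Potential Anal. 9 (1998), 1–25.

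[JKM] M. Joseph, D. Khoshnevisan and C. Mueller, *Strong invariance and noise-comparison principles for some parabolic stochastic PDEs*, Ann. Probab. 45 (2017), 377–403.

[JO] M. Joseph and S. Ovhal, *Blowup for the multiplicative stochastic heat equation with superlinear drift*, arXiv:2511.23403.

[MM] A. Millet and P.-L. Morien, *On implicit and explicit discretization schemes for parabolic SPDEs in any dimension*, Stochastic Process. Appl. 115 (2005), 1073–1106.

[W] J. B. Walsh, *An introduction to stochastic partial differential equations*, École d'Été de Probabilités de Saint-Flour XIV, Lecture Notes in Math. 1180, Springer, 1986, 265–439.
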